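\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Nonproper limits of embedded minimal disks]
{Nonproper limits of embedded minimal disks: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colding and Minicozzi found embedded minimal disks in a ball of $\RR^3$ whose
curvatures blow up at the center and nowhere else, and whose limit is not
proper. We give a short, self-contained proof of their theorem. Our disks are
parametrized by the logarithm of the Gauss map, and their height is the real
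part of a rational function with two simple poles. They are embedded because
the derivative of this function has positive real part. Sending either pole
to infinity gives the limit.
\end{abstract}

\maketitle

\section{Introduction}

Let $B_R\subset\RR^3$ be the closed ball of radius $R$ about the origin.
Suppose that $\Sigma_j\subset B_{R_j}$ are compact embedded minimal disks with
$\partial\Sigma_j\subset\partial B_{R_j}$, and that their curvatures blow up
in $B_1$. What happens in the limit depends on the radii. In the
{\it global case} $R_j\to\infty$, Colding and Minicozzi showed that, away from
a Lipschitz curve, a subsequence tends to a foliation by parallel planes; see
Theorem 0.1 in \cite{CM2}. In the {\it local case} $R_j=1$, they showed in
\cite{CM1} that the limit can be singular and nonproper. This is Theorem
\ref{t:main} below, and our purpose is to give it a simpler proof.

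The statement uses multi-valued graphs. Write
$\cP=\{(\rho,\theta)\,|\,\rho>0,\ \theta\in\RR\}$ for the universal cover of
the punctured plane. A {\it multi-valued graph} is a surface
$\{(\rho\cos\theta,\rho\sin\theta,U(\rho,\theta))\}$, where $U$ is a smooth
function on a connected region of $\cP$. It is {\it $\infty$-valued} over
$\{0<\rho\leq r\}$ if this region contains the product of $(0,r]$ with a
half-line.

\begin{Thm}[Colding--Minicozzi, \cite{CM1}] \label{t:main}
There exist compact embedded minimal disks $\Sigma_j\subset B_1$, each having
its boundary in $\partial B_1$ and containing the vertical diameter of $B_1$,
with the following properties:
\begin{enumerate}
\item[(1)] $|A_{\Sigma_j}|^2(0)\to\infty$ as $j\to\infty$.
\item[(2)] For each $\delta>0$, there is a bound for $|A_{\Sigma_j}|^2$ on
$\Sigma_j\setminus B_\delta$ that does not depend on $j$.
\item[(3)] Removing the $x_3$-axis from $\Sigma_j$ leaves two multi-valued
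graphs.
\item[(4)] The surfaces $\Sigma_j\cap\{\pm x_3>0\}$ converge smoothly to
embedded minimal disks $\Sigma^\pm\subset\{\pm x_3>0\}$, and
$\overline{\Sigma^\pm}\setminus\Sigma^\pm=B_1\cap\{x_3=0\}$. Removing the
$x_3$-axis from $\Sigma^\pm$ leaves two multi-valued graphs, and both of them
spiral into $\{x_3=0\}$.
\end{enumerate}
\end{Thm}

The proof in \cite{CM1} uses the Weierstrass data
$g=\exp(\frac ia\arctan\frac za)$, $\phi=dz$ on thin domains that pinch to
cusps as $a\to0$. Its main step is a chain of estimates showing that each
horizontal slice turns very little and has a definite length. It then obtains
(2) from Heinz's curvature estimate and (4) by passing to a subsequence. This
method was extended to other blow-up sets in \cite{De}, \cite{Kh}, \cite{Kl1}
and to an infinite cylinder in \cite{RuT}. There is also a variational
construction \cite{HW1} and a perturbative one \cite{Kl2}.

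We make no estimate for the turning of the slices. Instead, we take
$w=-i\log g$ as the parameter and write $\phi=df$. The horizontal position is
then an explicit factor times a weighted average of $f'$; see \eqref{e:m}. If
$\Re f'>0$, then this average stays in the right half-plane, and that alone
makes the height and the signed distance to the axis into local coordinates.
We apply this to
\begin{equation} \label{e:intro}
 f(w)=\frac{1}{N-w}-\frac{1}{N+w}\qquad\text{and}\qquad f(w)=-\frac1w\, ,
\end{equation}
which give the disks and their limits, respectively. Every estimate that we
need, including the curvature bound, comes from the size of $\zeta^{-1}$ and
$\zeta^{-2}$ in a sector.

Several ingredients are borrowed. The use of an exponential Gauss map that is
horizontal along the axis, the formula \eqref{e:dX}, and the Weierstrass data
of the limit come from \cite{CM1}. In our parameter, the disks of \cite{CM1}
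have $f=a\tan(aw)$, and the first function in \eqref{e:intro} keeps just the
two central terms of its partial fraction expansion, with $N=\pi/(2a)$. Adding
minimal surfaces with a common Gauss map is the sum operation of \cite{RoT}.
Describing such disks by their angle, as a function of radius and height, is
due to Hoffman and White, who call them $\theta$-graphs; see \cite{HW1},
\cite{HW2}. Averaging a derivative with positive real part is the idea behind
the Noshiro--Warschawski univalence criterion; see \cite{Du}. No result from
these works is used in the proof.

\vskip2mm
Throughout, $\RR^3=\CC\times\RR$ with $x_3$ as the last coordinate, and
$w=u+iv$ is the variable in the parameter domain. The unit normal and second
fundamental form of a surface are denoted by $\nn$ and $A$.

\section{Preliminaries on the Gauss map parametrization}

Let $\Omega\subset\CC$ be open, convex, and symmetric about the real axis. Let
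$f=x+iy$ be holomorphic on $\Omega$, real on the real axis, and suppose that
$\Re f'>0$. Define $F:\Omega\to\CC\times\RR$ by
\begin{equation} \label{e:F}
 F=(X,x)\, ,\qquad
 X(w)=\frac1{2i}\int_{\bar w}^{w}\e^{i\zeta}f'(\zeta)\,d\zeta\, .
\end{equation}
Up to a rotation, this is the Weierstrass representation \cite{Os} for
$g=\e^{iw}$ and $\phi=df$. Integrating along the vertical segment gives
\begin{equation} \label{e:m}
 X=v\,\e^{iu}\,m\, ,\qquad
 m(w)=\frac12\int_{-1}^{1}\e^{-\tau v}f'(u+i\tau v)\,d\tau\, .
\end{equation}
The key point is that $\Re m>0$. Hence $m=|m|\,\e^{i\psi}$ for a smooth
function $\psi$ with $|\psi|<\pi/2$, and
\begin{equation} \label{e:polar}
 F=(s\,\e^{i\theta},x)\, ,\qquad\text{where}\quad s=v\,|m|
 \quad\text{and}\quad\theta=u+\psi\, .
\end{equation}
The functions $s$ and $\theta$ are smooth on all of $\Omega$. Since
$m(\bar w)=m(w)$ and $f(\bar w)=\overline{f(w)}$, conjugation changes the sign
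of $s$ and preserves $\theta$ and $x$. For example, $f(w)=w$ gives the
helicoid, with $s=\sinh v$ and $\theta=x=u$.

The following lemma contains all of the local geometry that we need. Note that
$dy\wedge dx$ never vanishes, because $f'\ne0$.

\begin{Lem} \label{l:local}
$F$ is a conformal minimal immersion, and
\begin{align}
 |A|&=\sqrt2\,|f'|^{-1}\cosh^{-2}v\, , \label{e:A}\\
 ds\wedge dx&=\cos\psi\,\cosh v\;dy\wedge dx\, , \label{e:J1}\\
 s\,ds\wedge d\theta&=\sinh v\,\cosh v\;dy\wedge dx\, . \label{e:J2}
\end{align}
\end{Lem}

\begin{proof}
By \eqref{e:F}, $X$ is a holomorphic plus an antiholomorphic function, so $F$
is harmonic. Moreover,
\begin{equation} \label{e:dX}
 dX=\frac{\e^{iw}\,df-\e^{i\bar w}\,d\bar f}{2i}
   =\e^{iu}\,(\cosh v\,dy+i\sinh v\,dx)\, .
\end{equation}
Thus the induced metric is $|dX|^2+dx^2=|f'|^2\cosh^2v\,|dw|^2$, and $F$ is a
conformal minimal immersion. By \eqref{e:dX}, its unit normal is
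$\nn=(i\e^{iu},-\sinh v)/\cosh v$. Both $\partial_u\nn$ and $\partial_v\nn$
have length $1/\cosh v$, which gives \eqref{e:A}. Finally, multiplying
\eqref{e:dX} by $\e^{-i\theta}$ yields
\[
 ds+is\,d\theta=\e^{-i\psi}\,(\cosh v\,dy+i\sinh v\,dx)\, .
\]
Wedging the real part with $dx$ gives \eqref{e:J1}, and wedging it with the
imaginary part gives \eqref{e:J2}.
\end{proof}

\section{The proof of Theorem \ref{t:main}}

We will associate a minimal surface to each of the intervals
\[
 I_N=(-N,N)\, ,\qquad I_+=(-\infty,0)\, ,\qquad I_-=(0,\infty)\, .
\]
The first gives the disks $\Sigma_j$ and the other two give $\Sigma^\pm$.
Lemma \ref{l:est} bounds the size and curvature of these surfaces, and Lemma
\ref{l:chart} shows that $(s,x)$ are global coordinates on them in a fixed
cylinder.

Let $I$ be any of these intervals, $\partial I$ its set of (one or two) finite
endpoints, and $d=d(u)$ the distance from $u\in I$ to $\partial I$. Set
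\begin{equation} \label{e:data}
 f(w)=\sum_{c\in\partial I}\frac1{c-w}\qquad\text{on}\qquad
 \Omega=\{u+iv\,|\,u\in I,\ 2|v|<d(u)\}\, .
\end{equation}
The domain $\Omega$ is a rhombus or a sector, and $f$ is one of the functions
in \eqref{e:intro}. It maps $I$ increasingly onto an interval $J$, namely
$\RR$ for $I_N$ and $\{\pm t>0\}$ for $I_\pm$. We attach a subscript $N$ or
$\pm$ to an object when the choice of $I$ matters.

If $\zeta=\xi+i\eta\neq0$ and $2|\eta|\leq|\xi|$, then
$\xi^2\leq|\zeta|^2\leq5\xi^2/4$, and so
\begin{equation} \label{e:sector}
 \frac45\leq\xi\,\Re\frac1\zeta\leq1\, ,\qquad
 \Re\frac1{\zeta^2}=\frac{\xi^2-\eta^2}{|\zeta|^4}\geq\frac1{3\xi^2}\, .
\end{equation}
For $w\in\overline\Omega\setminus\partial I$, this applies to each
$\zeta=c-w$. Since $|c-u|\geq d$, with equality for the nearest endpoint, we
get
\begin{equation} \label{e:f}
 \Re f'\geq\frac1{3d^2}\, ,\qquad |f'|\leq\frac2{d^2}\, ,\qquad
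 |f|\leq\frac2d\, .
\end{equation}
In particular, the previous section applies to \eqref{e:data}. By
\eqref{e:m}, the function $s$ extends continuously to
$\overline\Omega\setminus\partial I$.

\begin{Lem} \label{l:est}
We have $|s|\geq1/24$ on $\partial\Omega\setminus\partial I$ and
$|A|\,|F|^2\leq27\sqrt2$ on $\Omega$.
\end{Lem}

\begin{proof}
Since $d$ is constant on vertical segments, \eqref{e:m} and \eqref{e:f} give
\[
 \frac{\sinh|v|}{3d^2}\leq|s|\leq\frac{2\sinh|v|}{d^2}\, .
\]
On $\partial\Omega$ we have $\sinh|v|\geq v^2/2=d^2/8$, which proves the first
claim. For the second, $2\sinh|v|\leq2|v|\cosh v\leq d\cosh v$, so
$|F|\leq|s|+|f|\leq3d^{-1}\cosh v$. On the other hand,
$|A|\leq3\sqrt2\,d^2\cosh^{-2}v$ by \eqref{e:A} and \eqref{e:f}.
\end{proof}

Let $S=(-1/24,1/24)\times J$, with coordinates $(s,t)$, and let
$\Phi=(s,x):\Omega\to\RR^2$.

\begin{Lem} \label{l:chart}
$\Phi:\Phi^{-1}(S)\to S$ is a diffeomorphism.
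\end{Lem}

\begin{proof}
It is a local diffeomorphism by \eqref{e:J1}, since $\cos\psi>0$. To see that
it is proper, suppose that $\Phi(w_k)\to(s_0,t_0)\in S$ and that
$w_k\to w_\infty\in\overline\Omega\cup\{\infty\}$. If $w_\infty\in\partial I$,
then $|x(w_k)|\to\infty$ by the first part of \eqref{e:sector}. If $w_\infty$
is any other point of $\partial\Omega$, then $|s_0|\geq1/24$ by Lemma
\ref{l:est}. If $w_\infty=\infty$, then $I=I_\pm$ and $t_0=0\notin J$. All
three are impossible, so $w_\infty\in\Phi^{-1}(S)$.

A proper local diffeomorphism to a connected surface is a covering map. This
one has a single sheet, because $s$ vanishes only on $I$ and $f:I\to J$ is a
bijection.
\end{proof}

We can therefore define $\Theta=\theta\circ\Phi^{-1}$ on $S$ and reparametrize
the surface by
\begin{equation} \label{e:E}
 E(s,t)=F\circ\Phi^{-1}(s,t)=\left(s\,\e^{i\Theta(s,t)},\,t\right) .
\end{equation}

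\begin{Cor} \label{c:E}
For each of the intervals $I$:
\begin{enumerate}
\item[(i)] $E$ is a minimal embedding with $|E(s,t)|^2=s^2+t^2$ and
$E(0,t)=(0,t)$.
\item[(ii)] $\partial_t\Theta>0$ for $s\ne0$, and $E$ maps the two components
of $S\setminus\{s=0\}$ onto multi-valued graphs.
\end{enumerate}
\end{Cor}

\begin{proof}
The symmetry under conjugation gives $\Theta(-s,t)=\Theta(s,t)$. The point
$E(s,t)$ determines $|s|$ and $t$, and $E(-s,t)$ is its rotation by $\pi$
about the axis. Hence the minimal immersion $E$ is injective, and it is proper
as a map into the cylinder $\{|X|<1/24\}\times J$. This gives (i).

Dividing \eqref{e:J2} by \eqref{e:J1} gives
$\partial_t\Theta=\sinh v/(s\cos\psi)$ for $s\neq0$. This is positive since
$s$ and $v$ have the same sign. Thus $(s,t)\mapsto(s,\Theta(s,t))$ is a
diffeomorphism from $S\cap\{s>0\}$ onto a region of $\cP$, and the height $t$
is a smooth function on that region. The other half is the rotation of this
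graph by $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We construct the disks in $B_R$ with $R=1/25$; a dilation then moves them to
$B_1$. Let $D=\{s^2+t^2\leq R^2\}$ and $D^\pm=D\cap\{\pm t>0\}$. With
$N=2\pi j$, set
\[
 \Sigma_j=E_N(D)\, ,\qquad\Sigma^\pm=E_\pm(D^\pm)\, .
\]
By Corollary \ref{c:E}, these are embedded minimal disks in $B_R$, and
removing the axis from any of them leaves two multi-valued graphs. Moreover,
$\Sigma_j$ is compact, has its boundary in $\partial B_R$, and contains the
vertical diameter. In particular, (3) holds.

Since $F_N(0)=0$ and $f_N'(0)=2/N^2$, equation \eqref{e:A} gives
$|A_{\Sigma_j}|^2(0)=N^4/2$. This is (1). Lemma \ref{l:est} gives
$|A|\leq27\sqrt2\,\delta^{-2}$ outside $B_\delta$, which is (2).

We turn to the convergence in (4). The translates $\Omega_N\mp N$ exhaust
$\Omega_\pm$, and
\[
 f_N(w\pm N)=-\frac1w-\frac{\epsilon}{\epsilon w\pm2}\, ,
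 \qquad\text{where }\epsilon=1/N\, .
\]
The right side is smooth in $(w,\epsilon)$ near $\Omega_\pm\times\{0\}$ and
equals $f_\pm(w)$ at $\epsilon=0$. By \eqref{e:m} and \eqref{e:polar}, the
maps $\Phi_N(w\pm N)$ and $\theta_N(w\pm N)\mp N$ extend smoothly to
$\epsilon=0$ in the same way, with values $\Phi_\pm(w)$ and $\theta_\pm(w)$.
The implicit function theorem, together with the uniqueness of preimages in
Lemma \ref{l:chart}, now gives $\Phi_N^{-1}\mp N\to\Phi_\pm^{-1}$ smoothly on
compact subsets of $S_\pm$. Hence $\Theta_N\mp N\to\Theta_\pm$ and, since
$N\in2\pi\ZZ$, also $E_N\to E_\pm$. As
$\Sigma_j\cap\{\pm x_3>0\}=E_N(D^\pm)$, this is the required convergence.

It remains to see that the limits spiral. For $f_\pm=-1/w$, the first part of
\eqref{e:sector} says that $4/5\leq-ux\leq1$. Since $|\theta-u|<\pi/2$, we get
\begin{equation} \label{e:spiral}
 \frac{4}{5|t|}-\frac\pi2<\mp\,\Theta_\pm(s,t)<\frac1{|t|}+\frac\pi2\, .
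\end{equation}
Fix $0<r<R$. For $|s|\leq r$, the domain $D^\pm$ contains all $(s,t)$ with
$0<\pm t\leq\sqrt{R^2-r^2}$. By \eqref{e:spiral} and the intermediate value
theorem, both graphs in $\Sigma^\pm$ are therefore $\infty$-valued over
$\{0<\rho\leq r\}$. By \eqref{e:spiral} again, their heights tend uniformly to
zero as $\theta\to\mp\infty$. Thus they spiral into $\{x_3=0\}$ and, as $r<R$
was arbitrary, $\overline{\Sigma^\pm}$ contains $B_R\cap\{x_3=0\}$. No other
points are added in the closure, because
$\Sigma^\pm\cap\{|x_3|\geq\delta\}$ is compact for every $\delta>0$. This
proves (4).
\end{proof}

\begin{thebibliography}{HW2}

\bibitem[CM1]{CM1}
T.H. Colding and W.P. Minicozzi II,
Embedded minimal disks: Proper versus nonproper -- global versus local,
{\it Trans. Amer. Math. Soc.} 356 (2004), 283--289.

\bibitem[CM2]{CM2}
\bysame, The space of embedded minimal surfaces of fixed genus in a
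$3$-manifold IV; Locally simply connected,
{\it Ann. of Math.} 160 (2004), 573--615.

\bibitem[De]{De}
B. Dean, Embedded minimal disks with prescribed curvature blowup,
{\it Proc. Amer. Math. Soc.} 134 (2006), 1197--1204.

\bibitem[Du]{Du}
P.L. Duren, Univalent functions, {\it Springer} (1983).

\bibitem[HW1]{HW1}
D. Hoffman and B. White, Sequences of embedded minimal disks whose curvatures
blow up on a prescribed subset of a line,
{\it Comm. Anal. Geom.} 19 (2011), arXiv:0905.0851.

\bibitem[HW2]{HW2}
\bysame, Limiting behavior of sequences of properly embedded minimal disks,
{\it J. Differential Geom.} 116 (2020), 281--319.

\bibitem[Kh]{Kh}
S. Khan, A minimal lamination of the unit ball with singularities along a line
segment, {\it Illinois J. Math.} 53 (2009), arXiv:0902.3641.

\bibitem[Kl1]{Kl1}
S.J. Kleene, A minimal lamination with Cantor set-like singularities,
{\it Proc. Amer. Math. Soc.} 140 (2012), arXiv:0910.0199.

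\bibitem[Kl2]{Kl2}
\bysame, Minimal laminations with prescribed convex curvature blowup,
arXiv:1410.3183.

\bibitem[Os]{Os}
R. Osserman, A survey of minimal surfaces, 2nd ed., {\it Dover} (1986).

\bibitem[RoT]{RoT}
H. Rosenberg and E. Toubiana, Complete minimal surfaces and minimal herissons,
{\it J. Differential Geom.} 28 (1988), 115--132.

\bibitem[RuT]{RuT}
L. Ruffoni and F. Tripaldi, Extending an example by Colding and Minicozzi,
arXiv:1810.00359.

\end{thebibliography}
\end{document}
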